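\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\F{{\mathcal{F}}}
\def\N{{\mathcal{N}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Dunkl systems and free multiplicities]
{Dunkl systems and free multiplicities on hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

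\begin{abstract}
We call a multiplicity $m$ on a complex hyperplane arrangement asymptotically free if $km$ is free for infinitely many $k$. We classify these multiplicities on every arrangement: they are exactly those obtained from a Dunkl system by extensions of supersolvable type. They are also the integer zeros of a piecewise quadratic function determined by the intersection lattice. Hence the analogue of Terao's conjecture, which is false for the freeness of multiarrangements, is true for asymptotic freeness. Moreover, every free multiplicity lies within a bounded distance of the zero set of this function. As an application, we show that large free multiplicities on the Coxeter arrangements of types $D$, $E$, $F$ and $H$ are invariant up to a bounded error.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $V=\C^\ell$, and let $S$ be the ring of polynomial functions on $V$. An \textit{arrangement} $\A$ is a finite set of linear hyperplanes $H=\ker\alpha_H$, where $\alpha_H\in V^*$. We write $L(\A)$ for its intersection lattice and $L_2$ for the set of flats of codimension two. For a flat $X$, put $\A_X:=\{H\in\A\mid X\subset H\}$ and $n_X:=|\A_X|$, and let $U_X\subset V^*$ be the span of the forms $\alpha_H$ with $H\in\A_X$.

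A \textit{weight} on $\A$ is a vector $a=(a_H)\in\R_{\ge0}^{\A}$, and a \textit{multiplicity} is a weight with integer entries. The sum of the entries is denoted by $|a|$, and the restriction of $a$ to $\A_X$ by $a_X$. A multiplicity $m$ is \textit{free} if
$$
D(\A,m):=\{\theta\in\Der_\C(S)\mid \alpha_H^{m_H}\text{ divides }\theta(\alpha_H)\text{ for every }H\in\A\}
$$
is a free $S$-module. In that case the polynomial degrees $d_1\ge\cdots\ge d_\ell$ of a homogeneous basis are the \textit{exponents} of $(\A,m)$.

Multiplicities were introduced by Ziegler \cite{Z}, and by Yoshinaga's criterion \cite{Y} they govern the freeness of ordinary arrangements. A basic problem is to find all the free multiplicities on a given arrangement. Complete answers are rare. They include the deleted $A_3$ arrangement \cite{A1}, the $A_3$ arrangement \cite{DFMS} and the arrangements of type $X_3$ \cite{DW}. The last of these shows that the freeness of $(\A,m)$ is not determined by $L(\A)$ and $m$. So the analogue of Terao's conjecture fails for multiarrangements.

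Two kinds of infinite families of free multiplicities are well known. The first consists of the supersolvable multiarrangements of \cite{ATW2}, which are defined by inequalities. Families of the second kind stay close to a special linear space of weights. Examples are the constant and nearly constant multiplicities on Coxeter arrangements \cite{T,AY,A3}, and their analogues for complex reflection groups \cite{HMRS,FWY}. On the braid arrangement, Abe, Nuida and Numata \cite{ANN} found the family
$$
m_{ij}=n_i+n_j+\epsilon_{ij},\qquad \epsilon_{ij}\in\{-1,0,1\},
$$
and described its free members by signed-eliminable graphs. DiPasquale \cite{D} proved that there are no others in the balanced cone. He also conjectured that all the free multiplicities on the braid arrangement come from this family by extensions of supersolvable type.

In this article we show that, up to a bounded error, such a description holds for every arrangement. The role of the weights $n_i+n_j$ is played by the Dunkl systems of Couwenberg, Heckman and Looijenga.

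\begin{define}[\cite{CHL}]\label{dunkl}
Let $a$ be a weight on $\A$ with positive entries. The pair $(\A,a)$ is a \textit{Dunkl system} if $V^*$ has a Hermitian inner product such that the following hold for every $X\in L_2$, where $P_H$ is the orthogonal projection onto $\C\alpha_H$:
\begin{itemize}
\item[(1)] If $\A_X=\{H,K\}$, then $\alpha_H$ and $\alpha_K$ are orthogonal.
\item[(2)] If $n_X\ge3$, then $\sum_{H\in\A_X}a_HP_H$ acts on $U_X$ as a scalar.
\end{itemize}
The empty arrangement is allowed.
\end{define}

\begin{define}\label{elim}
Let $a$ be a weight on $\A$ and $\B\subset\B'\subset\A$. We call $\B'$ a \textit{dominated extension} of $\B$ if the following hold:
\begin{itemize}
\item[(1)] $\rank\B'=\rank\B+1$, and no $\alpha_H$ with $H\in\B'\setminus\B$ lies in the span of the forms of $\B$.
\item[(2)] If $X$ is the intersection of two distinct members of $\B'\setminus\B$, then there is $L\in\B$ with $X\subset L$ and
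$$
a_L\ \ge\sum_{H\in\B'\setminus\B,\ X\subset H}a_H .
$$
\end{itemize}
The weight $a$ is \textit{eliminable} if there is a chain of dominated extensions
$$
\B_0\subset\B_1\subset\cdots\subset\B_s=\{H\in\A\mid a_H>0\}\qquad(s\ge0)
$$
such that $(\B_0,a)$ is a Dunkl system.
\end{define}

We also need a numerical invariant. For a subspace $U\subset V^*$, put $a(U):=\sum_{\alpha_H\in U}a_H$.

\begin{define}\label{defect}
Let $p$ be the least concave function on $[0,\ell]$ such that $p(\dim U)\ge a(U)$ for all $U$. The \textit{slopes} of $a$ are the numbers $\mu_i:=p(i)-p(i-1)$ for $1\le i\le\ell$. For $X\in L_2$, the first two slopes of $a_X$ are
$$
\mu_1^X=\max\Big\{\frac{|a_X|}{2},\ \max_{H\in\A_X}a_H\Big\},\qquad \mu_2^X=|a_X|-\mu_1^X .
$$
The \textit{defect} of $a$ is
$$
\delta(a):=\sum_{X\in L_2}\mu_1^X\mu_2^X-\sum_{i<j}\mu_i\mu_j .
$$
\end{define}

The largest value of $a(U)$ with $\dim U=j$ is the largest value of $|a_X|$ on flats of codimension at most $j$. So the function $\delta$ depends only on $L(\A)$. Let us call a multiplicity $m$ \textit{asymptotically free} if $km$ is free for infinitely many $k\in\Z_{>0}$. Our main result is the following classification.

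\begin{theorem}\label{main}
For a multiplicity $m$ on an arbitrary arrangement $\A$, the following four conditions are equivalent:
\begin{itemize}
\item[(a)] $m$ is asymptotically free.
\item[(b)] There is $N\in\Z_{>0}$ such that $km$ is free for every positive multiple $k$ of $N$.
\item[(c)] $\delta(m)=0$.
\item[(d)] $m$ is eliminable.
\end{itemize}
In particular, asymptotic freeness is determined by $L(\A)$ and $m$.
\end{theorem}

The second result locates all the free multiplicities, and their exponents.

\begin{theorem}\label{main2}
The set $\F:=\{a\in\R^\A_{\ge0}\mid\delta(a)=0\}$ is a finite union of rational polyhedral cones, and it has the following properties:
\begin{itemize}
\item[(1)] If $m$ is free with exponents $d_i$ and slopes $\mu_i$, then $\delta(m)\ge0$ and
$$
\delta(m)+\frac12\sum_{i=1}^\ell(d_i-\mu_i)^2\le\frac14\sum_{X\in L_2}(n_X-2)^2 .
$$
\item[(2)] There is a constant $c$, depending only on $L(\A)$, such that $\dist(m,\F)\le c$ for every free multiplicity $m$.
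\item[(3)] $\F$ is the set of all limits $\lim_{j}\epsilon_jm_j$, where the $m_j$ are free multiplicities and the $\epsilon_j>0$ tend to zero.
\end{itemize}
\end{theorem}

These theorems do not give a criterion for the freeness of one fixed multiplicity, so they do not decide Terao's conjecture itself. Also, our proof gives no bound for $N$.

Let us explain the relation to earlier work. When all the slopes are equal and no flat with $n_X\ge3$ has a dominant hyperplane, $\delta$ is a negative multiple of the Hirzebruch quadratic form. Its sign, and the relation between its stable zeros and flat connections, are due to Panov \cite{P} in rank three and to de Borbon and Panov \cite{BP1,BP2} in general. We borrow from \cite{BP2} the idea of combining a balanced inner product with a trace identity. Feigin and Veselov \cite{FV} used polynomial flat sections of the connections attached to $\vee$-systems \cite{V} to construct logarithmic vector fields. The link between periodic monodromy and shift operators is studied by Etingof and Varchenko \cite{EV}.

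The main new step is the construction of free multiplicities from an arbitrary Dunkl system, where no group and no integral formula is available. We prove that connected Dunkl systems of rank at least three are rigid. This forces their monodromy to be periodic when the weight is rescaled, and the resulting shift operator gives a basis.

The remaining sections are arranged as follows. Section one collects the tools that we need. In Section two we prove the rigidity of Dunkl systems. In Section three we show that weights of defect zero are eliminable. Theorems \ref{main} and \ref{main2} are proved in Section four, and Section five applies them to reflection arrangements.

\section{Preliminaries}

Our general reference for arrangements is \cite{OT}. We use freely that multiarrangements of rank at most two are free, and that a product of multiarrangements is free if and only if its factors are.

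\begin{theorem}[Saito's criterion, \cite{Z}]\label{saito}
Let $x_1,\ldots,x_\ell$ be a basis of $V^*$. Elements $\theta_1,\ldots,\theta_\ell\in D(\A,m)$ form a basis if and only if $\det(\theta_i(x_j))$ is a non-zero constant multiple of $\prod_H\alpha_H^{m_H}$.
\end{theorem}

For $X\in L_2$, let $d_1^X\ge d_2^X$ be the exponents of $(\A_X,m_X)$ regarded as a multiarrangement in $V/X$. The next theorem is the equality of the second global and local mixed products.

\begin{theorem}[\cite{ATW1}, Corollary 4.6]\label{mixed}
If $(\A,m)$ is free with exponents $d_1,\ldots,d_\ell$, then $\sum_{i<j}d_id_j=\sum_{X\in L_2}d_1^Xd_2^X$.
\end{theorem}

The following bound is due to Abe \cite{A2}. We include its short proof.

\begin{lemma}\label{ranktwo}
For $X\in L_2$, we have $d_1^X\le\max_{H\in\A_X}m_H$ or $d_1^X\le(|m_X|+n_X-2)/2$. Consequently
$$
d_1^Xd_2^X\ge\mu_1^X\mu_2^X-\frac{(n_X-2)^2}{4}.
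$$
\end{lemma}

\noindent
\textbf{Proof}. Let $\theta=f\partial_x+g\partial_y$ be a basis element of degree $d_2^X$. If $f$ and $g$ are linearly dependent over $\C$, then $\theta$ is a polynomial multiple of a constant vector, which lies on at most one of the lines. Hence $d_2^X\ge|m_X|-\max_{H\in\A_X}m_H$. Otherwise the Jacobian of $f$ and $g$ is non-zero, and it is divisible by $\alpha_H^{m_H-1}$ whenever $m_H>0$. Hence $2d_2^X-2\ge|m_X|-n_X$. Both assertions now follow from $d_1^X+d_2^X=|m_X|$. \owari

Next we turn to Hermitian geometry. We write $v^*$ for the functional $\langle\,\cdot\,,v\rangle$, and we give linear maps the inner product $\langle B,C\rangle=\tr(BC^*)$. The next lemma is a standard case of the Kempf--Ness theorem \cite{KN}.

\begin{lemma}\label{balanced}
Let $v_1,\ldots,v_n$ be non-zero vectors in $\C^r$ with weights $a_i>0$, and put $\nu:=\sum_ia_i/r$. Assume that $a(U):=\sum_{v_i\in U}a_i<\nu\dim U$ for every non-zero proper subspace $U$. Then there is a Hermitian inner product for which the orthogonal projections $P_i$ onto $\C v_i$ satisfy $\sum_ia_iP_i=\nu$.
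\end{lemma}

\noindent
\textbf{Proof}. Consider $f(g)=\sum_ia_i\log(v_i^*gv_i)$ on the positive Hermitian matrices of determinant one. Take a sequence of such $g$ that leaves every compact set, with eigenvalues $e^{t_1}\ge\cdots\ge e^{t_r}$. After passing to a subsequence, orthonormal eigenbases converge to a basis $w_1,\ldots,w_r$. Let $F_j$ be the span of $w_{j+1},\ldots,w_r$. If $v_i\in F_{j-1}\setminus F_j$, then $\log(v_i^*gv_i)\ge t_j-O(1)$. Since $\sum_jt_j=0$, summation by parts gives
$$
f(g)\ge\sum_{j=1}^{r-1}(t_j-t_{j+1})\big(\nu\dim F_j-a(F_j)\big)-O(1)\longrightarrow\infty .
$$
So $f$ has a minimum. For the corresponding inner product, $\tr(T\sum_ia_iP_i)=0$ for every traceless self-adjoint $T$, which proves the lemma. \owari

For an endomorphism $B$, let $\sigma(B)$ be the second elementary symmetric function of its eigenvalues. Let $(e_H)_{H\in\A}$ be any unit vectors in a Hermitian space, and put $A=\sum_Ha_He_He_H^*$ and $A_X=\sum_{H\in\A_X}a_He_He_H^*$. Each pair of distinct hyperplanes lies in exactly one $\A_X$ with $X\in L_2$. Therefore
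\begin{equation}\label{trace}
\sigma(A)=\sum_{\{H,K\}}a_Ha_K\big(1-|\langle e_H,e_K\rangle|^2\big)=\sum_{X\in L_2}\sigma(A_X).
\end{equation}

We shall need the following standard facts on the complement $V^\circ:=V\setminus\bigcup_HH$ and the group $\Gamma:=\pi_1(V^\circ)$. See \cite[Chapter 5]{OT} and \cite{K}. For a tuple $(B_H)$ of endomorphisms, we always put $B_X:=\sum_{H\in\A_X}B_H$.

\begin{prop}\label{topology}
\begin{itemize}
\item[(1)] $\Gamma$ is generated by meridians $\gamma_H$, one for each $H\in\A$. For each $X\in L_2$, there are conjugates of the $\gamma_H$ $(H\in\A_X)$ whose product, in a suitable order, commutes with each of them.
\item[(2)] If $[B_X,B_H]=0$ for all $X\in L_2$ and $H\in\A_X$, then the system $du=\big(\sum_HB_H\,d\alpha_H/\alpha_H\big)u$ on $V^\circ$ is integrable.
\end{itemize}
\end{prop}

The last tool is an error bound of a type known in optimization, see \cite{LS}.

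\begin{lemma}\label{error}
Let $Q$ be a quadratic form with rational coefficients which is non-negative on a rational polyhedral cone $K\subset\R^n_{\ge0}$. Then $Z:=\{x\in K\mid Q(x)=0\}$ is a finite union of rational polyhedral cones, and $\dist(x,Z)=O(\sqrt{Q(x)})$ on $K$.
\end{lemma}

\noindent
\textbf{Proof}. A zero of $Q$ in the relative interior of a face $F$ is a minimum, so it lies in the kernel of the restriction of $Q$ to the span of $F$. Thus $Z$ is the union of the intersections of the faces with these kernels.

We prove the estimate by induction on $\dim K$. If $Z=\{0\}$, it follows from compactness. Otherwise fix $0\ne z\in Z$, and let $\beta$ be the bilinear form of $Q$. Then $\beta(z,\cdot)\ge0$ on $K$. Write $x=x'+tz$, where $t\ge0$ and $x'$ lies in a proper face. Then
$$
r^2:=Q(x)=Q(x')+2t\beta(z,x')\qquad(r\ge0).
$$
By induction there is $z'\in Z$ with $|x'-z'|=O(r)$. If $t\le r$, we are done. If $t>r$, then $\beta(z,x')\le r$, and so $\beta(z,z')=O(r)$. Express $z'$ by the generators of one of the cones that form $Z$, and omit the generators $w$ with $\beta(z,w)>0$. This gives $z''\in Z$ with $\beta(z,z'')=0$ and $|z'-z''|=O(r)$. The point $z''+tz$ lies in $Z$, at distance $O(r)$ from $x$. \owari

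\section{Dunkl systems}

A Dunkl system is \textit{connected} if its forms cannot be divided into two non-empty mutually orthogonal sets. Every Dunkl system is a product of connected ones.

In this section $(\A,a)$ is a connected Dunkl system whose forms span $V^*$. Let $e_H$ be a unit vector in $\C\alpha_H$, so that $P_H=e_He_H^*$. Let $P_X$ be the orthogonal projection onto $U_X$, and put
$$
L_2^+:=\{X\in L_2\mid n_X\ge3\},\qquad \kappa_X:=|a_X|/2,\qquad\kappa:=|a|/\ell .
$$
Thus $\sum_{H\in\A_X}a_HP_H=\kappa_XP_X$ for $X\in L_2^+$.

\begin{define}
Let $\N$ be the variety of tuples $B=(B_H)\in\End(V^*)^\A$ such that $\rank B_H\le1$ and $\tr B_H=a_H$ for all $H$, and $[B_X,B_H]=0$ for all $X\in L_2$ and $H\in\A_X$.
\end{define}

By Definition \ref{dunkl}, the tuple $B^0:=(a_HP_H)$ belongs to $\N$.

\begin{lemma}\label{near}
Every $B\in\N$ sufficiently close to $B^0$ has the following properties:
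\begin{itemize}
\item[(1)] The $B_H$ generate the algebra $\End(V^*)$, and $\sum_HB_H=\kappa$.
\item[(2)] If $\A_X=\{H,K\}$, then $B_HB_K=0$.
\item[(3)] If $X\in L_2^+$, then the images of the $B_H$ $(H\in\A_X)$ span a plane, on which $B_X$ acts as $\kappa_X$.
\end{itemize}
Moreover, $a(U)<\kappa\dim U$ for every non-zero proper subspace $U\subset V^*$.
\end{lemma}

\noindent
\textbf{Proof}. (1) A subspace stable under $P_H$ contains $e_H$ or is orthogonal to it. By connectedness and Burnside's theorem, the $P_H$ generate $\End(V^*)$. This is an open condition. The sum $\sum_KB_K=B_H+\sum_{X\in L_2,\,X\subset H}(B_X-B_H)$ commutes with every $B_H$. So it is a scalar, which the trace determines.

(2) Since $B_H$ and $B_K$ commute, the image of their product lies in two distinct lines.

(3) The operator $B_X$ is close to $\kappa_XP_X$. Its generalized eigenspaces with eigenvalues near $\kappa_X$ therefore span a plane. The image of each $B_H$ is an eigenline of $B_X$ in this plane. There are at least three such lines, so $B_X$ is a scalar on the plane. The plane contains the image of $B_X$, so the scalar is $\tr B_X/2=\kappa_X$.

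Finally, let $P_U$ be the orthogonal projection onto $U$. By (1), $\kappa\dim U=\sum_Ha_H|P_Ue_H|^2\ge a(U)$. Equality would put each $e_H$ in $U$ or in $U^\perp$, which is impossible. \owari

Applying $\sum_Ka_KP_K=\kappa$ to $e_H$, we obtain
\begin{equation}\label{eigen}
\kappa=a_H+\sum_{X\in L_2^+,\ X\subset H}(\kappa_X-a_H)\qquad(H\in\A).
\end{equation}
The next lemma says that $B^0$ cannot be deformed with the kernels kept fixed.

\begin{lemma}\label{key}
Assume that $\ell\ge3$. Let $B\in\N$ be sufficiently close to $B^0$ and of the form $B_H=a_H(e_H+u_H)e_H^*$ with $u_H\perp e_H$. Then $u_H=0$ for all $H$.
\end{lemma}

\noindent
\textbf{Proof}. If $\A_X=\{H,K\}$, then $B_KB_H=0$ gives $u_H\perp e_K$. Hence
\begin{equation}\label{norm}
\kappa|u_H|^2=\sum_Ka_K|\langle u_H,e_K\rangle|^2=\sum_{X\in L_2^+,\ X\subset H}\kappa_X|P_Xu_H|^2 .
\end{equation}

Let $X\in L_2^+$ and put $C_X:=\sum_{H\in\A_X}a_Hu_He_H^*$. The plane in Lemma \ref{near} (3) is the graph of a linear map $T_X:U_X\to U_X^\perp$. The operator $B_X=\kappa_XP_X+C_X$ acts on this graph as $\kappa_X$ and vanishes on $U_X^\perp$. It follows that
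\begin{equation}\label{graph}
C_X=\kappa_XT_XP_X,\qquad\sum_{H\in\A_X}a_H(P_Xu_H)e_H^*=0 .
\end{equation}
Since $e_H+u_H$ lies on the graph, $(1-P_X)u_H=T_Xe_H+T_XP_Xu_H$. Take squared norms and sum them with the weights $a_H$. The mixed terms cancel by the second equation in (\ref{graph}). So we get
$$
\sum_{H\in\A_X}a_H\big(|u_H|^2-|P_Xu_H|^2\big)=\kappa_X\|T_X\|^2+\sum_{H\in\A_X}a_H|T_XP_Xu_H|^2,
$$
that is,
\begin{equation}\label{CX}
\|C_X\|^2=\kappa_X\sum_{H\in\A_X}a_H\big(|u_H|^2-|P_Xu_H|^2-|T_XP_Xu_H|^2\big).
\end{equation}

By Lemma \ref{near} (1), $\sum_Ha_Hu_He_H^*=0$. Expand the squared norm of this sum, and group the pairs of hyperplanes by their intersections. Flats with $n_X=2$ contribute nothing, because their two forms are orthogonal. Thus
$$
0=\sum_Ha_H^2|u_H|^2+\sum_{X\in L_2^+}\Big(\|C_X\|^2-\sum_{H\in\A_X}a_H^2|u_H|^2\Big).
$$
Now substitute (\ref{CX}). By (\ref{eigen}), the terms in $|u_H|^2$ add up to $\kappa\sum_Ha_H|u_H|^2$. By (\ref{norm}), the terms in $|P_Xu_H|^2$ cancel them. The remaining terms all have the same sign, so
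\begin{equation}\label{vanish}
T_XP_Xu_H=0\qquad(X\in L_2^+,\ H\in\A_X).
\end{equation}

Call $X\in L_2^+$ \textit{active} if $P_Xu_H\ne0$ for some $H\in\A_X$. In that case (\ref{graph}) gives a second hyperplane $K\in\A_X$ with $P_Xu_K\ne0$. These two vectors are orthogonal to $e_H$ and $e_K$ respectively, so they span the plane $U_X$. Then $T_X=0$ by (\ref{vanish}). Hence $u_L\in U_X$ for all $L\in\A_X$, and $u_H,u_K$ span $U_X$.

Suppose that the $u_H$ are not all zero. By (\ref{norm}) there is an active flat $X$. Take $H$ and $K$ as above, let $L\in\A\setminus\A_X$, and put $Y=H\cap L$. If $Y$ were active, then $u_H$ would lie in $U_X\cap U_Y=\C e_H$, which is absurd. So $n_Y=2$ or $P_Yu_H=0$. In both cases $e_L\perp u_H$, and in the same way $e_L\perp u_K$. Thus $e_L\perp U_X$ for all $L\notin\A_X$. Since $\ell\ge3$, this contradicts connectedness. \owari

Now we can prove the main result of this section.

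\begin{theorem}\label{rigid}
Assume that $\ell\ge3$.
\begin{itemize}
\item[(1)] Let $\lambda_H(s)\in V^*$ be holomorphic in $s\in\C$ near zero, with $\lambda_H(0)=e_H$. Assume that the $\lambda_H(s)$ with $H\in\A_X$ span a plane for each $X\in L_2$. Then there is a holomorphic $g(s)\in\GL(V^*)$ with $g(0)=1$ and $g(s)\lambda_H(s)\in\C e_H$ for all $H$ and all small $s$.
\item[(2)] The dimension of $\N$ at $B^0$ is at most $\ell^2-1$.
\end{itemize}
\end{theorem}

\noindent
\textbf{Proof}. (1) For small $s$ and $s'$, and for $g\in\End(V^*)$ near $1$ with $\tr g=\ell$, consider the equation
\begin{equation}\label{implicit}
\sum_H\widetilde B_H=\kappa,\qquad\text{where}\quad
\widetilde B_H:=a_H\frac{\lambda_H(s)\,\lambda_H(s')^*g}{\lambda_H(s')^*g\,\lambda_H(s)} .
\end{equation}
Its two sides have the same trace. At $s=s'=0$ and $g=1$, the derivative in $g$ sends $T$ to $\kappa T-\sum_Ha_H(e_H^*Te_H)P_H$. The inner product of this operator with $T$ is
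$$
\sum_Ha_H\big(|Te_H|^2-|e_H^*Te_H|^2\big).
$$
It vanishes only if every $e_H$ is an eigenvector of $T$. Then $T$ is a scalar, by the last assertion of Lemma \ref{near} applied to its eigenspaces. So the derivative is invertible on traceless operators. By the implicit function theorem, (\ref{implicit}) has a unique solution $g$ near $1$, and it is holomorphic in $(s,\overline{s'})$.

Let $s'=s$. Multiplying (\ref{implicit}) by $g^{-1}$ on the right and taking adjoints, we see that $g^*$ is also a solution. Hence $g$ defines a Hermitian inner product, for which $\widetilde B_H/a_H$ is the orthogonal projection onto $\C\lambda_H(s)$. By (\ref{trace}), the sum $\sum_X\sigma(\widetilde B_X)$ is independent of $s$. On the other hand, $\sigma(\widetilde B_X)\le\kappa_X^2$ for $X\in L_2^+$, and $\sigma(\widetilde B_X)\le a_Ha_K$ if $\A_X=\{H,K\}$. Equality holds exactly when the corresponding condition in Definition \ref{dunkl} holds. All these inequalities are equalities at $s=0$, hence for every small $s$. Therefore $\widetilde B\in\N$ when $s'=s$.

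A holomorphic function of $(s,\overline{s'})$ that vanishes for $s'=s$ vanishes identically. So $\widetilde B\in\N$ also when $s'=0$. In that case the tuple $(g\widetilde B_Hg^{-1})$ has the form in Lemma \ref{key}, with $e_H+u_H$ proportional to $g\lambda_H(s)$. This proves (1).

(2) Let $B(s)$ be a holomorphic arc in $\N$ with $B(0)=B^0$. By Lemma \ref{near} (3), we can apply (1) to $\lambda_H(s)=a_H^{-1}B_H(s)e_H$. Then $g(s)B_H(s)g(s)^{-1}$ has image $\C e_H$. The tuple of the adjoints of these operators lies in $\N$ and has the form in Lemma \ref{key}, so it equals $B^0$. Thus every arc through $B^0$ stays in the conjugacy class of $B^0$ for small $s$. By the curve selection lemma, the germ of $\N$ at $B^0$ lies in the closure of this class, which has dimension $\ell^2-1$. \owari

\section{Weights of defect zero}

In this section we prove the following theorem, in which the weight need not be integral.

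\begin{theorem}\label{structure}
Every weight $a$ on $\A$ satisfies $\delta(a)\ge0$. If $\delta(a)=0$, then $a$ is eliminable.
\end{theorem}

The defect does not change if we delete the hyperplanes of weight zero, or replace $V^*$ by the span of the forms. So in this section we assume that all $a_H$ are positive and that the $\alpha_H$ span $V^*$.

Define a flag $0=U_0\subset U_1\subset\cdots\subset U_s=V^*$ inductively. Among the subspaces $U\supsetneq U_{j-1}$ that maximize
$$
\frac{a(U)-a(U_{j-1})}{\dim U-\dim U_{j-1}},
$$
let $U_j$ be one of least dimension, and let $\nu_j$ be the maximum. Then $\nu_1\ge\cdots\ge\nu_s>0$. Put
$$
\A_j:=\{H\mid\alpha_H\in U_j\setminus U_{j-1}\},\qquad r_j:=\dim U_j/U_{j-1}.
$$
By construction, the classes of the forms of $\A_j$ in $U_j/U_{j-1}$ satisfy the hypothesis of Lemma \ref{balanced} with $\nu=\nu_j$. In particular, every subspace $U\subset V^*$ satisfies
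$$
a(U)\le\sum_j\nu_j\dim\big((U\cap U_j)/(U\cap U_{j-1})\big),
$$
with equality for the members of the flag. Hence the slopes of $a$ are the numbers $\nu_j$, each repeated $r_j$ times.

Give each $U_j/U_{j-1}$ the inner product of Lemma \ref{balanced}, and form the orthogonal sum of these spaces. For $H\in\A_j$, scale $\alpha_H$ so that its class $e_H\in U_j/U_{j-1}$ is a unit vector. Define $A$ and $A_X$ as in (\ref{trace}). The eigenvalues of $A$ are the slopes of $a$, so
\begin{equation}\label{sum}
\delta(a)=\sum_{X\in L_2}\big(\mu_1^X\mu_2^X-\sigma(A_X)\big).
\end{equation}
For $X\in L_2$, let $j$ be the least index with $U_X\subset U_j$. We say that $X$ is \textit{of type I} if $U_X\cap U_{j-1}=0$, and \textit{of type II} otherwise.

\begin{lemma}\label{local}
Every term in (\ref{sum}) is non-negative. If the term of $X$ is zero, then the following hold, with $j$ as above:
\begin{itemize}
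\item[(1)] If $X$ is of type I and $\A_X=\{H,K\}$, then $e_H\perp e_K$.
\item[(2)] If $X$ is of type I and $n_X\ge3$, then $A_X$ acts as $|a_X|/2$ on the plane spanned by the $e_H$ $(H\in\A_X)$.
\item[(3)] If $X$ is of type II and $|\A_X\cap\A_j|\ge2$, then there is $L\in\A_X$ with $\alpha_L\in U_{j-1}$ and $a_L\ge\sum_{H\in\A_X\cap\A_j}a_H$.
\end{itemize}
\end{lemma}

\noindent
\textbf{Proof}. In type I, the $e_H$ $(H\in\A_X)$ are pairwise independent and span a plane. In type II, the $e_H$ with $H\in\A_X\cap\A_j$ are proportional. There is then at most one further $L\in\A_X$, and $e_L$ is orthogonal to them. In both cases $A_X$ is positive semidefinite, of rank at most two and of trace $|a_X|$. Its largest eigenvalue $\tau$ satisfies $\tau\ge|a_X|/2$ and $\tau\ge e_H^*A_Xe_H\ge a_H$ for $H\in\A_X$. So $\tau\ge\mu_1^X$. Thus the term of $X$ is non-negative, and it is zero only if $\tau=\mu_1^X$.

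Assume that $\tau=\mu_1^X$. If $\tau=a_H$, then $e_H$ is orthogonal to all the other vectors of $\A_X$. This gives (1). It cannot happen in the situation of (2), so there $\tau=|a_X|/2$.

In (3), put $b=\sum_{H\in\A_X\cap\A_j}a_H$, and put $a_L=0$ if $L$ does not exist. Then $\tau=\max\{b,a_L\}$. If $b>a_L$, then $b$ exceeds $|a_X|/2$ and every weight in $\A_X$. This contradicts $\tau=\mu_1^X$. \owari

The next lemma shows that the pieces of rank at least two split off.

\begin{lemma}\label{split}
If $\delta(a)=0$ and $r_j\ge2$, then the forms of $\A_j$ span a complement of $U_{j-1}$ in $U_j$.
\end{lemma}

\noindent
\textbf{Proof}. In this proof all hyperplanes belong to $\A_j$. Identify $U_j/U_{j-1}$ with a complement of $U_{j-1}$, and write $\alpha_H=e_H+c_H$ with $c_H\in U_{j-1}$. Passing to the graph of a linear map $T$ replaces $c_H$ by $c_H-Te_H$. Since $\sum_Ha_He_He_H^*=\nu_j$, we can choose the complement so that the maps $C_H:=c_He_H^*$ satisfy $\sum_Ha_HC_H=0$. Fix any Hermitian inner product on $U_{j-1}$. Then
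\begin{equation}\label{pairs}
\nu_j\sum_Ha_H|c_H|^2=\sum_{H,K}a_Ha_K\big(|c_H|^2|\langle e_H,e_K\rangle|^2-\langle C_H,C_K\rangle\big).
\end{equation}
The terms with $H=K$ are zero. We group the others by $X=H\cap K$.

If $X$ is of type I and $n_X=2$, its terms vanish by Lemma \ref{local} (1). If $X$ is of type I and $n_X\ge3$, then $U_X$ is the graph of a linear map $T$ on the plane in Lemma \ref{local} (2). So $c_H=Te_H$ for $H\in\A_X$. With $\kappa_X=|a_X|/2$, the terms of $X$ add up to
$$
\kappa_X\sum_{H\in\A_X}a_H|Te_H|^2-\|\kappa_XT\|^2=0 .
$$

The remaining pairs are those for which $e_H$ and $e_K$ are proportional. Let $\mathcal C$ be a proportionality class, and let $b$ be its total weight. Its terms add up to
$$
b\sum_{H\in\mathcal C}a_H|c_H|^2-\Big\|\sum_{H\in\mathcal C}a_HC_H\Big\|^2\le b\sum_{H\in\mathcal C}a_H|c_H|^2 .
$$
Since $r_j\ge2$, we have $b<\nu_j$. So (\ref{pairs}) forces $c_H=0$ for all $H$. \owari

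\noindent
\textbf{Proof of Theorem \ref{structure}}. The inequality follows from (\ref{sum}) and Lemma \ref{local}. Assume that $\delta(a)=0$.

If $r_j\ge2$, then by Lemma \ref{split} any two members of $\A_j$ meet in a flat of type I. So $(\A_j,a)$ is a Dunkl system by Lemma \ref{local} (1) and (2). The spans of these $\A_j$ are independent. Hence their union $\B_0$ is a Dunkl system, for an inner product that makes the spans orthogonal.

Now add the sets $\A_j$ with $r_j=1$ in increasing order of $j$. By Lemma \ref{split}, the span of the forms of $\B_0\cup\A_1\cup\cdots\cup\A_{j-1}$ meets $U_j$ exactly in $U_{j-1}$. This gives condition (1) in Definition \ref{elim}. Any two members of $\A_j$ meet in a flat of type II, so Lemma \ref{local} (3) gives condition (2). \owari

\section{Proofs of Theorems \ref{main} and \ref{main2}}

First we construct free multiplicities. In the next two propositions, $(\A,a)$ is a connected Dunkl system as in Section two, with $\ell\ge3$ and with integer weights. Put
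$$
\omega:=\sum_{H\in\A}a_HP_H\frac{d\alpha_H}{\alpha_H}.
$$
By Proposition \ref{topology}, the system $du=t\omega u$ is integrable for every $t\in\C$. Let $\Psi_t$ be its fundamental solution which equals $1$ at the base point. Its continuation along $\gamma\in\Gamma$ is $\Psi_t\rho_t(\gamma)$, where $\rho_t:\Gamma\to\GL(V^*)$ is the monodromy representation. The matrix $\rho_t(\gamma)$ is an entire function of $t$, and
\begin{equation}\label{first}
\rho_t(\gamma_H)=1+2\pi i\,t\,a_HP_H+O(t^2).
\end{equation}

Take a line transverse to $H$ through a point that lies on $H$ and on no other hyperplane of $\A$. Use $y=\alpha_H$ as its coordinate. If $ta_H\notin\Z$, then near $y=0$ the restricted system has a unique fundamental solution of the form
\begin{equation}\label{frob}
G_t(y)\,y^{ta_HP_H},\qquad G_t\text{ holomorphic},\quad G_t(0)=1 .
\end{equation}
Its Taylor coefficients $G_t^{(n)}$ satisfy a recursion in which $(n-ta_H\ad P_H)G_t^{(n)}$ is $t$ times a fixed linear expression in the earlier coefficients. Hence $G_t^{(n)}\to0$ as $t\to0$, for each $n\ge1$. By (\ref{frob}) and continuity, $\rho_t(\gamma_H)-1$ has rank at most one and trace $e^{2\pi ita_H}-1$ for every $t$.

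\begin{prop}\label{period}
There is $N\in\Z_{>0}$ such that $\rho_{t+k}\simeq\rho_t$ for all $k\in N\Z$ and all $t$ outside a countable set.
\end{prop}

\noindent
\textbf{Proof}. Let $Y^\circ$ be the variety of pairs $(q,B)\in(\C\setminus\{0,1\})\times\End(V^*)^\A$ such that
$$
\rank B_H\le1,\qquad\tr B_H=\frac{q^{a_H}-1}{q-1},
$$
and such that $\gamma_H\mapsto1+(q-1)B_H$ defines a representation of $\Gamma$. Let $Y$ be its closure in $\C^*\times\End(V^*)^\A$. The Zariski and Euclidean closures agree.

We claim that $(1,B)\in Y$ implies $B\in\N$. The rank and trace conditions are clear. Take a sequence in $Y^\circ$ converging to $(1,B)$. Along it, the image of each element of $\Gamma$ tends to $1$. So the image of any fixed conjugate of $\gamma_H$ is $1+(q-1)(B_H+o(1))$. Divide the commutation relations in Proposition \ref{topology} (1) by $(q-1)^2$. In the limit we get $[B_X,B_H]=0$, as claimed.

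Consider the holomorphic map
$$
(\C\setminus\Z)\times\GL(V^*)\longrightarrow Y,\qquad
(t,g)\longmapsto\Big(e^{2\pi it},\ \Big(g\,\frac{\rho_t(\gamma_H)-1}{e^{2\pi it}-1}\,g^{-1}\Big)_{H}\Big).
$$
Its source is a connected manifold, so its image lies in one irreducible component $Y'$ of $Y$. By (\ref{first}), $Y'$ contains $(1,B^0)$. The function $q$ is not constant on $Y'$, so all its non-empty fibers have pure dimension $\dim Y'-1$. By the claim and Theorem \ref{rigid} (2), this dimension is at most $\ell^2-1$. The conjugacy class of an irreducible representation is locally closed and has dimension $\ell^2-1$. Hence each fiber contains only finitely many such classes.

By (\ref{first}) and Lemma \ref{near} (1), $\rho_t(\Gamma)$ spans $\End(V^*)$ for small $t\ne0$. By analyticity it does so for all $t$ outside a discrete set. Thus, for $t$ outside a countable set, the $\rho_{t+j}$ $(j\in\Z)$ are all irreducible and lie in the same fiber. So two of them are isomorphic. Some pair $j<j'$ occurs for uncountably many $t$, and we put $N=j'-j$. By the identity theorem, the entire functions $t\mapsto\tr\rho_t(\gamma)$ have period $N$. An irreducible representation is determined by its character, which completes the proof. \owari

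\begin{prop}\label{dunklfree}
For every positive multiple $k$ of $N$, the multiarrangement $(\A,ka)$ is free with exponents $(k\kappa,\ldots,k\kappa)$.
\end{prop}

\noindent
\textbf{Proof}. Take $t\notin\mathbb Q$ outside the countable set in Proposition \ref{period}, and an invertible $C$ with $\rho_{t+k}C=C\rho_t$. Then $M_t:=\Psi_{t+k}C\Psi_t^{-1}$ is single-valued on $V^\circ$, and
\begin{equation}\label{shift}
dM_t=(t+k)\,\omega M_t-t\,M_t\omega .
\end{equation}
On a line as in (\ref{frob}), there is a constant $C'$ such that
$$
M_t=G_{t+k}\,y^{(t+k)a_HP_H}\,C'\,y^{-ta_HP_H}\,G_t^{-1}.
$$
Since $M_t$ is single-valued and $ta_H\notin\Z$, the operator $C'$ commutes with $P_H$. Hence $M_t=G_{t+k}\,y^{ka_HP_H}C'G_t^{-1}$ is holomorphic at $y=0$, and
\begin{equation}\label{order}
M_tG_te_H=O(y^{ka_H}).
\end{equation}
This holds on every such line, so the Laurent expansion of $M_t$ along $H$ has no negative terms. By Hartogs' theorem, $M_t$ extends to $V$. Contract (\ref{shift}) with the Euler vector field and use $\sum_Ha_HP_H=\kappa$. We see that $M_t$ is a homogeneous polynomial of degree $k\kappa$.

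Scale $M_t$ to have norm one in the finite-dimensional space of such polynomials. Along a suitable sequence $t\to0$, it converges to a polynomial $M\ne0$. By (\ref{shift}), we have $dM=k\omega M$. Since $G_t\to1$ coefficientwise, (\ref{order}) gives $Me_H=O(y^{ka_H})$ on every line as above. Therefore
\begin{equation}\label{divide}
\alpha_H^{ka_H}\text{ divides }Me_H\qquad(H\in\A).
\end{equation}

Let us show that $M$ is invertible on $V^\circ$. For $\xi\in V^*$, the vector $M\xi$ solves $du=k\omega u$. So it vanishes identically if it vanishes at one point of $V^\circ$. Thus the kernel of $M$ on $V^\circ$ is a constant subspace $U\ne V^*$. The induced map $V^*/U\to V^*$ has a non-zero maximal minor, of degree $k\kappa(\ell-\dim U)$. If $e_H\notin U$, then we may include $e_H$ in a basis of $V^*/U$. So by (\ref{divide}) this minor is divisible by $\alpha_H^{ka_H}$. Comparing degrees, we get
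$$
\kappa(\ell-\dim U)\ge|a|-a(U),\qquad\text{that is,}\qquad a(U)\ge\kappa\dim U .
$$
Lemma \ref{near} now gives $U=0$.

For $v\in V$, define the derivation $\theta_v$ by $\theta_v(\xi)=(M\xi)(v)$ for $\xi\in V^*$. By (\ref{divide}), it lies in $D(\A,ka)$. As $v$ runs through a basis of $V$, the determinant of these derivations is $\det M$. It is non-zero, of degree $k|a|$, and divisible by $\prod_H\alpha_H^{ka_H}$. Theorem \ref{saito} completes the proof. \owari

The next lemma is a variant of \cite[Theorem 5.10]{ATW2} and \cite[Theorem 6.3]{D}. We prove it by interpolation.

\begin{lemma}\label{extension}
Let $\B'$ be a dominated extension of $\B$ for a multiplicity $m$ with positive entries. If $(\B,m)$ is free, then so is $(\B',m)$.
\end{lemma}

\noindent
\textbf{Proof}. Write $S=R[y]$, where $R$ is a polynomial ring containing the forms of $\B$, and $\alpha_K=y-\phi_K$ with $\phi_K\in R$ for $K\in\B'\setminus\B$. Put $F=\prod_K\alpha_K^{m_K}$. Let $\theta$ be a derivation of $R$ which is logarithmic for $(\B,m)$. We claim that there is $g\in S$ with
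\begin{equation}\label{congr}
g\equiv\theta(\phi_K)\pmod{\alpha_K^{m_K}}\qquad(K\in\B'\setminus\B).
\end{equation}
Then $\theta+g\partial_y\in D(\B',m)$. Lifting a basis in this way and adding $F\partial_y$, we obtain a basis of $D(\B',m)$ by Theorem \ref{saito}.

Over the fraction field of $R$, the congruences (\ref{congr}) have a unique solution with $\deg_yg<\deg_yF$. The polynomial $F$ is monic in $y$, and $R$ is normal. So it suffices to find some solution in $R_{\mathfrak p}[y]$ for each prime $\mathfrak p$ of height one. Group the $K$ according to the residue of $\phi_K$ modulo $\mathfrak p$. By the Chinese remainder theorem, we may treat each group separately. A group with one element is trivial.

For a larger group, Definition \ref{elim} gives $L\in\B$ with $\mathfrak p=(\alpha_L)$ and $m_L\ge b$, where $b$ is the total multiplicity of the group. Write $\phi_K=\phi+c_K\alpha_L$ with distinct $c_K\in\C$. Choose $f\in\C[u]$ of degree less than $b$ with $f\equiv c_K$ modulo $(u-c_K)^{m_K}$ for all $K$ in the group. Since $\alpha_L^b$ divides $\theta(\alpha_L)$,
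$$
g=\theta(\phi)+\theta(\alpha_L)\,f\Big(\frac{y-\phi}{\alpha_L}\Big)
$$
is a polynomial, and it satisfies the congruences of this group. \owari

Next we bound the defect of a free multiplicity.
\medskip

\noindent
\textbf{Proof of Theorem \ref{main2} (1)}. By Theorem \ref{structure}, $\delta(m)\ge0$. Let $\theta_1,\ldots,\theta_\ell$ be a homogeneous basis, and let $U\subset V^*$ have a basis $\xi_1,\ldots,\xi_j$. The matrix $(\theta_i(\xi_r))$ has a non-zero $j\times j$ minor. This minor is divisible by $\alpha_H^{m_H}$ whenever $\alpha_H\in U$. Hence $d_1+\cdots+d_j\ge m(U)$. The left side is concave in $j$, so
$$
d_1+\cdots+d_j\ge\mu_1+\cdots+\mu_j\qquad(1\le j\le\ell),
$$
with equality for $j=\ell$. Summation by parts gives $\sum_i(d_i-\mu_i)\mu_i\ge0$. Therefore
$$
\sum_{i<j}\mu_i\mu_j-\sum_{i<j}d_id_j=\frac12\sum_i(d_i^2-\mu_i^2)\ge\frac12\sum_i(d_i-\mu_i)^2 .
$$
Together with Theorem \ref{mixed}, this yields
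\begin{equation}\label{sharp}
\delta(m)+\frac12\sum_i(d_i-\mu_i)^2\le\sum_{X\in L_2}\big(\mu_1^X\mu_2^X-d_1^Xd_2^X\big).
\end{equation}
Now apply Lemma \ref{ranktwo}. \owari

\noindent
\textbf{Proof of Theorem \ref{main}}. Assume (a). By Theorem \ref{main2} (1), $k^2\delta(m)=\delta(km)$ is bounded for infinitely many $k$. This gives (c). By Theorem \ref{structure}, (c) implies (d).

Assume (d), and decompose $\B_0$ into connected Dunkl systems. Those of rank at most two are free for every multiplicity. Proposition \ref{dunklfree} applies to the others, and we let $N$ be a common multiple of their periods. Then $(\B_0,km)$ is free for every positive multiple $k$ of $N$. A dominated extension for $m$ is also one for $km$. So Lemma \ref{extension} gives (b). Finally, (b) clearly implies (a). \owari

\noindent
\textbf{End of the proof of Theorem \ref{main2}}. In Definition \ref{defect}, each $p(j)$ is the maximum of finitely many linear functions of $a$ with rational coefficients. The same is true of each $\mu_1^X$. Hence $\R_{\ge0}^\A$ is a finite union of rational polyhedral cones, on each of which $\delta$ is a rational quadratic form. These forms are non-negative on their cones by Theorem \ref{structure}. So Lemma \ref{error} gives the description of $\F$ and, together with (1), the assertion (2).

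By (2), every limit as in (3) lies in $\F$. Conversely, every rational point of $\F$ is such a limit by Theorem \ref{main}. The rational points are dense in $\F$, and the set of limits is closed. This proves (3). \owari

\section{Reflection arrangements}

In this section we apply our results to the arrangements from which the problem arose. A multiplicity is called \textit{positive} if all its entries are positive. We begin by recovering the weights of \cite{ANN}.

\begin{example}
{\rm Let $a=(a_{ij})$ define a Dunkl system on the braid arrangement with $n\ge3$ coordinates, and put $s_i=\sum_{j\ne i}a_{ij}$. Then (\ref{eigen}) reads
$$
(n-2)a_{ij}=s_i+s_j-2\kappa .
$$
So $a_{ij}=n_i+n_j$ for some real numbers $n_i$. They are positive, because $\kappa_X>a_H$ for $X\in L_2^+$ and $H\in\A_X$. Conversely, multiplicities of this form are asymptotically free by \cite[Theorem 0.3]{ANN}.

A braid arrangement is a dominated extension only when it is obtained by adding one coordinate $v$ with $a_{ij}\ge a_{vi}+a_{vj}$ for all distinct earlier $i,j$. Hence a positive multiplicity on the braid arrangement is asymptotically free if and only if it is obtained by such steps from one of the form $n_i+n_j$ with all $n_i>0$. This is the shape predicted by DiPasquale \cite[Conjecture 6.7]{D}.}
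\end{example}

Feigin and Veselov \cite{FV} conjectured that the arrangement of a $\vee$-system is free. We cannot prove this, but we can show that a free multiplicity exists for every Dunkl system.

\begin{cor}\label{exist}
\begin{itemize}
\item[(1)] If $(\A,a)$ is a Dunkl system with real weights, then $\A$ has a positive multiplicity which is asymptotically free.
\item[(2)] If $\A$ is the reflection arrangement of a finite complex reflection group $W$, then every positive $W$-invariant multiplicity is asymptotically free.
\end{itemize}
\end{cor}

\noindent
\textbf{Proof}. (1) We may assume that the system is as in Section two. By Lemma \ref{near}, all the slopes equal $\kappa$. So (\ref{trace}) gives $\delta(a)=0$. Thus $\F$ has a point with positive entries, and by Theorem \ref{main2} it has an integer one. Now apply Theorem \ref{main}.

(2) Use a $W$-invariant inner product. Then $\sum_{H\in\A_X}m_HP_H$ commutes with the reflections that fix $X$ pointwise, hence with each $P_H$ $(H\in\A_X)$. So $(\A,m)$ is a Dunkl system, as observed in \cite{CHL}, and Theorem \ref{main} applies. \owari

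For most Coxeter arrangements there are no other positive examples. In particular, the parameters $n_i$ of \cite{ANN} have no analogue in the following types.

\begin{theorem}\label{coxeter}
Let $\A$ be the Coxeter arrangement of a group $W$ of type $D_\ell$ $(\ell\ge4)$, $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ or $H_4$.
\begin{itemize}
\item[(1)] A positive multiplicity is asymptotically free if and only if it is $W$-invariant.
\item[(2)] There is a constant $c$ such that every free multiplicity $m$ with $\min_Hm_H>c$ satisfies $|m_H-m_{wH}|\le2c$ for all $H\in\A$ and $w\in W$.
\item[(3)] In types $D$ and $E$, a positive multiplicity with even entries is free if and only if it is constant.
\end{itemize}
\end{theorem}

\noindent
\textbf{Proof}. Call $K$ a \textit{partner} of $H$ if $\A_{H\cap K}=\{H,K\}$. In each of the listed types, the roots of the partners of $H$ span the orthogonal complement of $\alpha_H$. Indeed, except in type $F_4$, they are all the roots orthogonal to $\alpha_H$. These form a system of type $A_1\times D_{\ell-2}$, $A_5$, $D_6$, $E_7$, $A_1\times A_1$ or $H_3$, respectively. In type $F_4$ they are the orthogonal roots of the other length, which form a system of type $A_3$.

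We claim that every $a\in\F$ with positive entries is $W$-invariant. By Theorem \ref{structure}, $a$ is eliminable. Suppose that $\A$ is a dominated extension of $\B$, and let $\Lambda$ be the line $\bigcap_{L\in\B}L$. If $H\notin\B$, then all the partners of $H$ belong to $\B$, so $\Lambda=H^\perp$. Hence $\A\setminus\B=\{H\}$, and all the other roots are orthogonal to $\alpha_H$. This contradicts the irreducibility of $W$. Therefore $(\A,a)$ is a Dunkl system.

By Definition \ref{dunkl} (1), the kernel of $P_H$ is spanned by the roots of the partners of $H$. So $P_H$ is also the orthogonal projection for the $W$-invariant inner product. On a flat of type $A_2$, the three projections are linearly independent and their sum is a scalar on $U_X$. Hence the three weights are equal.

Consider the equivalence relation on $\A$ generated by containing a common flat of type $A_2$. The weight $a$ is constant on its classes, and $W$ permutes them. Every conjugacy class of reflections contains a simple reflection $s$ with the following property: each simple reflection commutes with $s$ or is joined to $s$ by a path of edges with label $3$. One can take a suitable end of the Coxeter diagram. Then each simple reflection fixes a member of the class of the hyperplane of $s$. So this class is $W$-stable, and the claim follows.

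Now (1) follows from the claim, Theorem \ref{main} and Corollary \ref{exist} (2). For (2), take the constant $c$ of Theorem \ref{main2} (2). A point of $\F$ nearest to $m$ has positive entries, so it is invariant.

For (3), note that $n_X\le3$ and $|m_X|$ is even for every $X\in L_2$. Lemma \ref{ranktwo} then gives $d_1^X\le\mu_1^X$, and so $d_1^Xd_2^X\ge\mu_1^X\mu_2^X$. If $m$ is free, then (\ref{sharp}) shows that $\delta(m)=0$. By the claim, $m$ is constant. The converse is Terao's theorem \cite{T} that constant multiplicities on Coxeter arrangements are free. \owari

\end{document}
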